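\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\newcommand{\Dim}{\mathtt{dim}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finsler eigenvalues and the uniformity constant]{Eigenvalues of Finsler manifolds:\\ the optimal power of the uniformity constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear spectrum of a closed reversible Finsler $n$-manifold with the Busemann--Hausdorff or Holmes--Thompson measure, under a lower bound for the unweighted Ricci curvature. Krist\'aly, Shen, Yuan and Zhao proved Gromov and Buser type lower bounds that lose the factors $\Lambda_F^{24n}$ and $\Lambda_F^{32n}$, where $\Lambda_F$ is the uniformity constant. We determine the optimal exponents. In the Gromov type estimate the exponent is $0$ on surfaces and $n-1$ for $n\ge3$; the latter is attained by metrics of nonnegative Ricci curvature on $S^1\times S^{n-1}$. The Buser type estimate holds in every dimension with no dependence on $\Lambda_F$. A main tool is a sharp Bishop inequality that needs no assumption on the distortion or the S-curvature.
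\end{abstract}
\maketitle

\section{Introduction}

On a closed Riemannian manifold, a lower bound for the Ricci curvature and an upper bound for the diameter give lower bounds for all eigenvalues; see Gromov \cite{G}, Buser \cite{B} and Hassannezhad, Kokarev and Polterovich \cite{HKP}. In Finsler geometry the usual proofs meet an obstacle. Ricci curvature controls volumes measured with an inner product that depends on the direction of the geodesic, while the spectrum is defined by one fixed measure. Known estimates therefore either assume a bound on a weighted Ricci curvature, or contain the \emph{uniformity constant} $\Lambda_F\ge1$, which equals $1$ exactly for Riemannian metrics. In this paper we find out how much of the dependence on $\Lambda_F$ is real.

Throughout, $(M,F)$ is a closed connected reversible Finsler manifold of dimension $n\ge2$, and $\m$ is either its Busemann--Hausdorff or its Holmes--Thompson measure. The eigenvalues of the nonlinear Finsler Laplacian are the critical values of
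\[
E(u)=\int_M F^{*2}(du)\,d\m\Big/\int_M u^2\,d\m .
\]
Krist\'aly, Shen, Yuan and Zhao \cite{KSYZ} obtained a sequence $0=\lambda_1<\lambda_2\le\cdots$ of eigenvalues from each \emph{faithful dimension pair}. Examples of such pairs come from the Krasnoselskii genus and the Lusternik--Schnirelmann category. Let $d=\diam(M)$, $V=\m(M)$, and let $\mathfrak i_M$ be the injectivity radius. Under $\Ric\ge(n-1)K$ they proved \cite[Theorems 1.3 and 1.4]{KSYZ}
\begin{align}
\lambda_{k+1}&\ge \frac{c^{1+d\sqrt{|K|}}}{\Lambda_F^{24n}\,d^2}\,k^{2/n}&&\text{for all }k,\label{old1}\\
\lambda_{k+1}&\ge \frac{c}{\Lambda_F^{32n}}\Big(\frac kV\Big)^{2/n}&&\text{for }k\ge C\Lambda_F^{5n^2}V\max\{\mathfrak i_M^{-n},|K|^{n/2}\},\label{old2}
\end{align}
where $c,C$ depend only on $n$. Related bounds with other powers of $\Lambda_F$ appear in Zhao and Yuan \cite{ZY} and in Shen, Yuan and Zhao \cite{SYZ}. Bounds free of $\Lambda_F$ are known under the different hypothesis that the weighted curvature $\Ric_N$ is bounded below; see Wang and Xia \cite{WX} and \cite[Section 5.2]{KSYZ}.

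Our first result is the following Gromov type estimate.

\begin{theorem}\label{thG}
Set $\alpha_2=0$ and $\alpha_n=n-1$ for $n\ge3$. There is $C_1=C_1(n)>0$ such that, if $\Ric\ge(n-1)K$, then for every faithful dimension pair
\[
\lambda_{k+1}\ge\frac{C_1^{1+d\sqrt{|K|}}}{\Lambda_F^{\alpha_n}\,d^2}\,k^{2/n},\qquad\forall\,k\ge1 .
\]
\end{theorem}

On surfaces, Gromov's estimate thus holds in its Riemannian form. One might expect the same in every dimension. This is false, and the exponent $n-1$ cannot be lowered.

\begin{theorem}\label{thEx}
Let $n\ge3$. There is $C_2=C_2(n)$ such that for every $k\ge1$ and $\Lambda\ge1$ there is a smooth reversible Finsler metric on $S^1\times S^{n-1}$ with
\[
\Ric\ge0,\qquad \pi\le d\le4,\qquad \Lambda_F\le C_2\Lambda,\qquad \lambda_{k+1}\le \frac{C_2k^2}{\Lambda^{n-1}} .
\]
The last inequality holds for both measures and every dimension pair.
\end{theorem}

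The power of $k$ in Theorem \ref{thG} is also optimal, by Weyl's law. We do not claim that the two powers are attained together when $k$ and $\Lambda_F$ are both large.

The metrics of Theorem \ref{thEx} are collapsed. Once $k$ is large in terms of the injectivity radius, $\Lambda_F$ disappears from both the estimate and the range of $k$ in \eqref{old2}.

\begin{theorem}\label{thB}
There is $C_3=C_3(n)>0$ such that, if $\Ric\ge(n-1)K$, then for every faithful dimension pair
\[
\lambda_{k+1}\ge C_3\Big(\frac kV\Big)^{2/n},\qquad\forall\,k\ge30\,V\max\{\mathfrak i_M^{-n},|K|^{n/2}\}.
\]
\end{theorem}

Theorem \ref{thB} and the case $n=2$ of Theorem \ref{thG} rest on a volume bound. Let $V_{n,K}(L)$ be the volume of a ball of radius $L$ in the simply connected space form of curvature $K$.

\begin{theorem}\label{thV}
Let $N$ be a Finsler $n$-manifold without boundary, not necessarily complete, with $\Ric\ge(n-1)K$. Let $A\subset N$ be a Borel set any two points of which are joined by a minimizing geodesic of length at most $L$, where $L\le\pi/\sqrt K$ if $K>0$. Then the Busemann--Hausdorff measure satisfies
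\[
\m_{BH}(A)\le V_{n,K}(L).
\]
In particular, $\m_{BH}(M)\le V_{n,K}(d)$ if $M$ is closed and $\Ric\ge(n-1)K$.
\end{theorem}

Equality holds for the round sphere. The Finsler volume comparisons known to us involve the distortion, the S-curvature or a weighted Ricci curvature; see for instance \cite{Sh,O,ZS,CS}. Here the distortion is removed by averaging over both ends of a geodesic and using Liouville's theorem. This does not give a relative volume comparison. On surfaces we recover volume doubling by applying Theorem \ref{thV} to covering spaces.

Section \ref{s2} collects preliminaries, and Section \ref{s3} proves Theorem \ref{thV}. Section \ref{s4} contains the proofs of Theorem \ref{thG} for $n\ge3$ and of Theorem \ref{thB}. Surfaces are treated in Section \ref{s5}, and the examples are built in Section \ref{s6}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{s2}

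The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. We write $d_F$ for the distance, $B_x(r)$ for an open ball, and $B_X(r)$ for the open $r$-neighborhood of a set $X$. Our general reference is Shen \cite{Sh}.

\subsection{Measures and Jacobians}
For $y\in T_xM\setminus\{0\}$ let $g_y=(\frac12[F^2]_{y^iy^j}(y))$, so that $g_y(y,y)=F^2(y)$. By definition,
\[
\Lambda_F=\sup_{x\in M}\ \sup_{X,Y,Z\in T_xM\setminus\{0\}}\frac{g_X(Y,Y)}{g_Z(Y,Y)} .
\]
Write $d\m=\sigma(x)\,dx$, and let $\omega_n$ be the volume of the Euclidean unit ball. The two measures are given by
\[
\sigma_{BH}(x)=\frac{\omega_n}{\vol\{F(x,\cdot)<1\}},\qquad \sigma_{HT}(x)=\frac{\vol\{F^*(x,\cdot)<1\}}{\omega_n}.
\]
We put $w(y)=\sigma(x)/\sqrt{\det g_y}$. Thus $w=e^{-\tau}$, where $\tau$ is the distortion.

Let $\gamma_y$ be the geodesic with $\dot\gamma_y(0)=y$. Let $J(y)$ be the Jacobian of $\exp_x$ at $y$ with respect to the inner products $g_y$ and $g_{\dot\gamma_y(1)}$. Let $\m_x$ be the measure $\sigma(x)\,dy$ on $T_xM$. The Jacobian of $\exp_x$ with respect to $\m_x$ and $\m$ is then
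\begin{equation}\label{jac}
J(y)\,\frac{w(\dot\gamma_y(1))}{w(y)} .
\end{equation}
Let $\mathfrak s_K$ solve $f''+Kf=0$, $f(0)=0$, $f'(0)=1$. We use the following standard form of Bishop's comparison; see \cite{Sh,O,ZS} or \cite[Lemma 2.2(i)]{KSYZ}. It is a statement about Jacobi fields along one geodesic, so completeness is not needed.

\begin{lemma}\label{bishop}
If $\Ric\ge(n-1)K$, $\gamma_y$ is minimizing on $[0,1]$ and $r=F(y)$, then
\[
t\mapsto J(ty)\big(tr/\mathfrak s_K(tr)\big)^{n-1}
\]
is non-increasing on $(0,1)$ and tends to $1$ as $t\to0^+$.
\end{lemma}

In place of the average Riemannian metric of \cite{KSYZ}, we use a metric whose distance from $F$ depends only on $n$; compare Matveev and Troyanov \cite{MT}.

\begin{lemma}\label{john}
There is a smooth Riemannian metric $h$ on $M$ with $h\le F^2\le2nh$. Moreover,
\[
c\vol_h\le\m\le C\vol_h,\qquad \sup w\le C\Lambda_F^{n-1}\inf w .
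\]
\end{lemma}

\begin{proof}
John's theorem gives an inner product $h_x$ on $T_xM$ with $h_x\le F^2\le nh_x$. A smooth extension of $\frac34h_x$ satisfies the required inequalities near $x$, and a partition of unity gives $h$. The comparison of measures follows from the formulas for $\sigma$.

Since $g_Y(Y,Y)=F^2(Y)$, the eigenvalues of $g_y$ relative to $h$ lie in $[\Lambda_F^{-1},2n\Lambda_F]$. Since $g_y(y,y)=F^2(y)$, the smallest is at most $2n$ and the largest is at least $1$. Hence
\[
\Lambda_F^{1-n}\le\det g_y/\det h\le(2n)^n\Lambda_F^{n-1},
\]
and the bound on $w$ follows.
\end{proof}

We fix such an $h$ and write $|du|=|du|_h$.

\subsection{The spectrum of a dimension pair}
A dimension pair $(\mathscr C,\Dim)$ consists of a family $\mathscr C$ of subsets of the $L^2$-unit sphere in $H^1(M)$ and a function $\Dim$ on $\mathscr C$. The spheres belonging to different measures are identified by radial projection. We need only the following from \cite[Section 3]{KSYZ}:
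\begin{itemize}
\item[(i)] $\lambda_k=\inf\{\sup_AE:\ A\in\mathscr C,\ \Dim A\ge k\}$;
\item[(ii)] the unit sphere of a $k$-dimensional subspace belongs to $\mathscr C$ and has $\Dim\ge k$;
\item[(iii)] the pair is called \emph{faithful} if (i) gives the usual Laplace eigenvalues for every Riemannian metric with its Riemannian measure.
\end{itemize}
Let $0=\mu_1<\mu_2\le\cdots$ be the eigenvalues of the quadratic form $\int|du|^2d\m$ on $L^2(\m)$. By Lemma \ref{john}, both $\mu_k$ and the $\lambda_k$ of a faithful pair are comparable to the $k$-th Laplace eigenvalue of $h$. Hence
\begin{equation}\label{compare}
\lambda_k\ge c\,\mu_k,
\end{equation}
and it suffices to bound $\mu_k$ from below. The next lemma is a version of the heat kernel argument of Cheng and Li \cite{CL} and Grigor'yan \cite{Gr}. It is proved in the Appendix.

\begin{lemma}\label{FK}
Let $a>0$ and $0<v\le V/2$. Suppose that
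\begin{equation}\label{fk}
\int|du|^2d\m\ge a\,\m(\Omega)^{-2/n}\int u^2d\m
\end{equation}
for every open set $\Omega$ with $\m(\Omega)\le v$ and every $u\in C_0^\infty(\Omega)$. Then $\mu_{k+1}\ge c\,a\,(k/V)^{2/n}$ for $k\ge30V/v$. If $v=V/2$, this holds for all $k\ge1$.
\end{lemma}

\section{A Bishop type inequality}\label{s3}

\begin{proof}[Proof of Theorem \ref{thV}]
Take $\m=\m_{BH}$. By inner regularity we may assume that $A$ is compact. Let $\pi:TN\to N$ be the projection, and consider on $TN\setminus\{0\}$ the measures
\[
d\mu=\det g_y\,dx\,dy,\qquad d\nu=\sigma(x)^2\,dx\,dy=w^2d\mu .
\]
The measure $\mu$ is the pull-back of the symplectic volume of $T^*N$ by the Legendre transformation. So the time-one map $\varphi(y)=\dot\gamma_y(1)$ preserves $\mu$ where it is defined. It also preserves $\psi=(\mathfrak s_K(F)/F)^{n-1}$.

Let $\mathcal T=\{y:\pi(y)\in A,\ 0<F(y)\le L\}$. Since $\m_x\{F<t\}=\omega_nt^n$, we have
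\[
\int_{\mathcal T}\psi\,d\nu=\m(A)\,n\omega_n\int_0^L\mathfrak s_K^{n-1}(t)\,dt=\m(A)V_{n,K}(L).
\]
Let $\mathcal E$ be the set of $y\in\mathcal T$ such that $\gamma_y$ is defined and minimizing on $[0,1]$ and $\gamma_y(1)\in A$. Then $\varphi(\mathcal E)\subset\mathcal T$, and $\exp_x(\mathcal E\cap T_xN)\supset A\setminus\{x\}$ for all $x\in A$. Lemma \ref{bishop} gives $J\le\psi$ on $\mathcal E$. By the area formula, \eqref{jac} and the Cauchy--Schwarz inequality,
\begin{align*}
\m(A)^2&\le\int_{\mathcal E}J\,\frac{w\circ\varphi}{w}\,d\nu\le\int_{\mathcal E}\psi\,w\,(w\circ\varphi)\,d\mu\\
&\le\Big(\int_{\mathcal E}\psi w^2d\mu\Big)^{1/2}\Big(\int_{\varphi(\mathcal E)}\psi w^2d\mu\Big)^{1/2}\le\m(A)V_{n,K}(L).\qedhere
\end{align*}
\end{proof}

By Lemma \ref{john}, the same bound holds for the Holmes--Thompson measure up to a factor $C$. In particular, on $M$,
\begin{equation}\label{ball}
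\m(B_x(r))\le Cr^n\qquad\text{whenever }r\sqrt{|K|}\le10 .
\end{equation}

\section{Lower bounds for eigenvalues}\label{s4}

In this section we replace $K$ by $-|K|$.

\subsection{Gromov type estimate for $n\ge3$}
We average over the geodesics between two sets, as in the segment inequality of Cheeger and Colding \cite{CC}. The argument is arranged so that the ratio $\sup w/\inf w$ is paid only once.

\begin{proof}[Proof of Theorem \ref{thG} for $n\ge3$]
For almost every pair $(x,z)$ there is a unique minimizing geodesic $\gamma_{xz}:[0,1]\to M$ from $x$ to $z$. Fix $x$ and $t\in(0,1)$. The map $z\mapsto\gamma_{xz}(t)$ is injective off the cut locus of $x$. Recall that $\sinh(tr)/\sinh r\ge te^{-r}$. By \eqref{jac} and Lemmas \ref{bishop} and \ref{john}, the Jacobian of this map with respect to $\m$ is at least $t^n/\Theta$, where
\[
\Theta=C\Lambda_F^{n-1}e^{(n-1)d\sqrt{|K|}} .
\]

Let $\m(\Omega)\le V/2$, $u\in C_0^\infty(\Omega)$ and $s>0$. Suppose that $A=\{|u|\ge s\}$ has measure $\alpha>0$. Choose $x\in A$ and $z\in M\setminus\Omega$ independently and uniformly with respect to $\m$, and let $\rho_t$ be the density of $\gamma_{xz}(t)$. Conditioning on $x$ gives $\rho_t\le2\Theta t^{-n}/V$. Conditioning on $z$ and using reversibility gives $\rho_t\le\Theta(1-t)^{-n}/\alpha$. Since $\alpha\le V/2$, we get for all $t$
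\[
\rho_t\le C\Theta\min\{\alpha^{-1},\,t^{-n}V^{-1}\}.
\]
Now $s\le d\int_0^1F^*(du)(\gamma_{xz}(t))\,dt$. We take expectations, apply the Cauchy--Schwarz inequality, and split the integral at $t=(\alpha/V)^{1/n}$. As $n\ge3$, this yields
\[
s\le Cd\,\|du\|_{L^2}\int_0^1\|\rho_t\|_\infty^{1/2}dt\le Cd\,\Theta^{1/2}\|du\|_{L^2}\,\alpha^{-1/2}(\alpha/V)^{1/n}.
\]
In other words, $\m\{|u|\ge s\}\le(Q/s^2)^{n/(n-2)}$ with $Q=C\Theta d^2V^{-2/n}\|du\|_{L^2}^2$. Therefore
\[
\int u^2d\m\le\int_0^\infty2s\min\big\{\m(\Omega),(Q/s^2)^{n/(n-2)}\big\}\,ds=\frac n2\,Q\,\m(\Omega)^{2/n}.
\]
This is \eqref{fk} with $v=V/2$ and $a=cV^{2/n}/(\Theta d^2)$. Lemma \ref{FK} and \eqref{compare} finish the proof.
\end{proof}

\subsection{Buser type estimate}
For a hypersurface $Z$, let $|Z|$ be its $h$-area. The next lemma uses no curvature bound. It is a form of the boxing inequality in locally contractible spaces; compare Semmes \cite{Se} and Avvakumov and Nabutovsky \cite{AN}. In the Appendix we derive it from a theorem of Guth.

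\begin{lemma}\label{box}
There is $\eps=\eps(n)>0$ with the following property. Let $0<\rho\le\mathfrak i_M$, and let $\Omega$ be an open set with smooth boundary $Z$ such that $|Z|<\eps\rho^{n-1}$. Let $p\in\Omega$ and $q\notin\overline\Omega$. Then there are $x\in\{p,q\}$ and $0<s\le2\rho$ with
\begin{equation}\label{heavy}
|Z\cap B_x(s)|\ge\eps(s/2)^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thB}]
Put $\rho=\min\{\mathfrak i_M,|K|^{-1/2}\}$ and $v=\min\{\rho^n,V/2\}$. We claim that every open set $\Omega$ with smooth boundary $Z$ and $\m(\Omega)\le v$ satisfies
\begin{equation}\label{iso}
|Z|\ge c\,\m(\Omega)^{(n-1)/n}.
\end{equation}
This is clear if $|Z|\ge\eps\rho^{n-1}$. Otherwise, by Lemma \ref{box}, one of the sets $\Omega$ and $M\setminus\overline\Omega$ consists entirely of points $x$ that satisfy \eqref{heavy} for some $s\le2\rho$. Call this set $X$. Vitali's lemma gives disjoint balls $B_{x_i}(s_i)$ satisfying \eqref{heavy} whose fivefold enlargements cover $X$. By \eqref{ball},
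\[
\m(\Omega)\le\m(X)\le C\sum s_i^n\le C\Big(\sum s_i^{n-1}\Big)^{n/(n-1)}\le C|Z|^{n/(n-1)} .
\]
This proves \eqref{iso}.

Let now $\Omega$ be any open set with $\m(\Omega)\le v$, and let $u\in C_0^\infty(\Omega)$. Apply \eqref{iso} to the sets $\{u^2>t\}$. The co-area formula gives
\[
\int u^2d\m\le C\m(\Omega)^{1/n}\int|u|\,|du|\,d\m,
\]
so \eqref{fk} holds with $a=c$. Lemma \ref{FK} gives the estimate for $k\ge30V/\rho^n$ if $v=\rho^n$, and for all $k\ge1$ if $v=V/2$.
\end{proof}

\section{Lower bounds on surfaces}\label{s5}

Let $n=2$. Rescale $F$ so that $\min\{d,|K|^{-1/2}\}=1$. Then $\Ric\ge-1$ and $1\le d\le1+d\sqrt{|K|}$, and it suffices to prove
\begin{equation}\label{goal}
\mu_{k+1}\ge C^{-d}k,\qquad\forall\,k\ge1.
\end{equation}
In this section $|\gamma|$ is the $F$-length of a curve, and intersection numbers are taken mod $2$. Every point of $M$ has another point at distance at least $1/2$. By \eqref{ball}, a closed curve $\gamma$ satisfies
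\begin{equation}\label{tube}
\m(B_\gamma(r))\le Cr(r+|\gamma|),\qquad r\le1 .
\end{equation}

Let $f$ be the distance from a compact set, let $0<t_1<t_2$, and let $U$ be open. By smoothing $f$ and using Sard's theorem and the co-area formula, we find a finite union $\Gamma\subset\{t_1<f<t_2\}$ of disjoint smooth simple closed curves such that
\begin{equation}\label{level}
|\Gamma\cap U|\le \frac{C\,\m(U\cap\{t_1<f<t_2\})}{t_2-t_1}.
\end{equation}
Moreover, $\Gamma$ bounds a domain that contains $\{f\le t_1\}$ and misses $\{f\ge t_2\}$. We call $\Gamma$ a \emph{level curve} between $t_1$ and $t_2$.

\subsection{Short loops}
Counting translates in a covering space is a classical device; see Milnor \cite{Mi} and Anderson \cite{An}. Theorem \ref{thV} makes it available here.

\begin{lemma}\label{loops}
Let $R\le1/50$, $U=B_x(20R)$ and $j\in\{1,2\}$. Let $c_1,\dots,c_j$ be closed curves in $B_x(R)$ of length at most $\ell$. If $j=1$, assume that $c_1$ is not contractible in $U$. If $j=2$, assume that $c_1,c_2$ are independent in $H_1(U;\Z_2)$. Then
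\[
\m(B_x(R))\le CR^{2-j}\ell^j .
\]
\end{lemma}

\begin{proof}
Since $U\ne M$, the surface $U$ is noncompact and $\pi_1(U,x)$ is free. Join each $c_i$ to $x$ by a minimizing geodesic to obtain $\beta_i\in\pi_1(U,x)$. The elements $\beta_1^{k_1}\cdots\beta_j^{k_j}$ with $0\le k_i\le R/\ell$ are distinct. There are at least $(R/\ell)^j$ of them, and each is represented by a loop of length less than $6R$.

In the universal cover of $U$, lift $B_x(R)$ bijectively to a Borel subset of $B_{\tilde x}(R)$. Its translates by these elements are disjoint and lie in $B_{\tilde x}(7R)$. The ball $B_{\tilde x}(14R)$ is relatively compact, so any two points of $B_{\tilde x}(7R)$ are joined by a minimizing geodesic. Theorem \ref{thV} gives $(R/\ell)^j\m(B_x(R))\le CR^2$.
\end{proof}

\subsection{Area of disks}
By a \emph{disk} we mean a closed topological disk $D\subset M$ with smooth boundary. Its \emph{depth} is $s=\max_Dd_F(\partial D,\cdot)$. Suppose that $s\le1/100$ and $|\partial D|\le s$. Fix a point $p\in D$ realizing the depth and a point $q$ with $d_F(q,D)\ge1/4$. The curve $\partial D$ has odd intersection number with a path from $p$ to $q$, so it is not contractible in $M\setminus\{p,q\}$.

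Let $\gamma$ be a closed curve through a point $x\in\partial D$ that is freely homotopic to $\partial D$ in $M\setminus\{p,q\}$. Then
\begin{equation}\label{collar}
\m(B_x(s/20))\le Cs|\gamma| .
\end{equation}
Indeed, this follows from \eqref{ball} if $|\gamma|\ge s/20$. Otherwise it follows from Lemma \ref{loops}, since $B_x(s)$ misses $p$ and $q$.

Put $\eta=10^{-3}$. The next lemma says that a deep disk with short boundary does not branch near its boundary.

\begin{lemma}\label{step}
There is an absolute constant $\eps\in(0,\eta)$ with the following property. Let $D$ be a disk of depth $s\le1/100$ with $|\partial D|\le\eps s$. Put $f=d_F(\partial D,\cdot)$ and $Y=D\cap\{\eta s/2<f<\eta s\}$. Then there is a disk $D'\subset D\cap\{f>\eta s/2\}$, of depth between $(1-\eta)s$ and $(1-\eta/2)s$, such that
\[
s|\partial D'|\le C\m(Y),\qquad Y\cup(D\setminus D')\subset B_x(s/20)\quad\text{for all }x\in\partial D .
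\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the part in $D$ of a level curve of $f$ between $\eta s/2$ and $\eta s$, chosen with $|\Gamma|\le C\m(Y)/s$. Its components bound disks in $D$. The maximal ones among these are disjoint and cover $D\cap\{f\ge\eta s\}$. Let $D'$ be the maximal disk containing $p$. Every path from $D'$ to $\partial D$ meets $\partial D'\subset Y$. This gives $f>\eta s/2$ on $D'$ and the bounds on the depth of $D'$.

It remains to show that $f<s/25$ on $D\setminus D'$. Suppose that $z\in D\setminus D'$ has $f(z)\ge s/25$. Then $z$ lies in another maximal disk $D''$. Intersection numbers with paths from $p$ to $q$ and from $z$ to $q$ show that $\partial D'$ and $\partial D''$ are independent in $H_1(M\setminus\{p,z,q\};\Z_2)$.

For $x\in\partial D$ we have $Y\subset B_x(2\eta s)$, and $B_x(40\eta s)=B_x(s/25)$ misses $p,z,q$. Lemma \ref{loops} with $j=2$ gives
\[
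\m(Y)\le C|\Gamma|^2\le C\m(Y)^2/s^2 .
\]
Hence $\m(Y)\ge cs^2$. But \eqref{collar} gives $\m(Y)\le C\eps s^2$, a contradiction if $\eps$ is small.
\end{proof}

The following lemma excludes a large bulb behind a narrow neck. This is the configuration that occurs for $n\ge3$ in Section \ref{s6}.

\begin{lemma}\label{disk}
Every disk $D$ of depth $s\le1/100$ satisfies $\m(D)\le Cs|\partial D|$.
\end{lemma}

\begin{proof}
If $|\partial D|>\eps s$, this follows from \eqref{tube}. Assume $|\partial D|\le\eps s$. The proof has three steps.

\textbf{Step 1.} Iterating Lemma \ref{step}, we get disks $D=D_0\supset D_1\supset\cdots$ with depths $s_j$, boundary lengths $\ell_j$ and associated sets $Y_j\subset D_j$. We stop at the first index $j_*$ with $\ell_{j_*}>\eps s_{j_*}$.

Such an index exists. Otherwise $s_j\to0$, and eventually $\partial D_j$ lies in a ball of radius $\ell_j<\mathfrak i_M$. It bounds a disk in that ball. This disk misses $q$, so it is $D_j$. Then $s_j\le\ell_j$, which is absurd.

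Put $b_j=s_j\ell_j$. By Lemma \ref{step}, \eqref{collar} and \eqref{tube},
\begin{equation}\label{chain}
\m(D_j\setminus D_{j+1})\le Cb_j,\quad b_{j+1}\le C\m(Y_j)\le C'b_j\quad(j<j_*),\qquad \m(D_{j_*})\le Cb_{j_*} .
\end{equation}
If $j+3\le j_*$, then $d_F(\partial D_j,D_{j+3})\ge\frac\eta2(s_j+s_{j+1}+s_{j+2})>\eta s_j$, and so $Y_j\cap D_{j+3}=\emptyset$.

\textbf{Step 2.} We claim that for each $i\le j_*$,
\begin{equation}\label{alt}
\m(D_i)\le Cb_i\qquad\text{or}\qquad\m(D\setminus D_i)\le Cb_0 .
\end{equation}
The first inequality holds for $i=j_*$, so let $i<j_*$. For $i<j\le j_*$, let $c_j$ be a shortest closed curve of winding number one in the annulus $X_j=D_i\setminus\inte D_j$. Then $|c_j|\le\ell_i$.

\emph{Case 1: $c_j$ meets $\partial D_j$ for every $j>i$.} Apply \eqref{collar} to $D_j$, with the curve $c_j$ if $j>i$ and with $\partial D_i$ if $j=i$. We get
\[
\m(D_j\setminus D_{j+1})+\m(Y_j)\le Cs_j\ell_i,\qquad i\le j<j_* .
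\]
By \eqref{chain}, also $\m(D_{j_*})\le C\m(Y_{j_*-1})\le Cs_{j_*-1}\ell_i$. The $s_j$ decrease geometrically, so summing gives $\m(D_i)\le Cb_i$.

\emph{Case 2: $c_j$ misses $\partial D_j$ for some $j>i$.} We use $c_j$ as a barrier, by an argument going back to Morse and Hedlund \cite{He}. Cutting at self-intersections shows that a closed curve of winding number $k$ in $X_j$ has length at least $|k|\,|c_j|$. Consequently, any path in $X_j$ with endpoints on $c_j$ is at least as long as the homotopic path that runs monotonically along $c_j$. To see this, complete both paths by the same arc of $c_j$ to a whole number of turns.

Let $W=M\setminus(\inte D_j\cup\{q\})$, let $\widetilde W$ be its universal cover, and fix $x\in\partial D$. The loop $\partial D$ has infinite order in $\pi_1(W,x)$. Each point of $D\setminus D_i$ can be joined to $x$ in $W$ by a path of length at most $s+\ell_i+\ell_0<2s$: follow a shortest path to $\partial D$, with a detour along $\partial D_i$ if necessary.

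Lift $D\setminus D_i$ bijectively into $B_{\tilde x}(2s)$. Let $A$ be the union of the translates of this lift by the $k$-th powers of $\partial D$, $0\le k\le s/\ell_0$. Then
\[
A\subset B_{\tilde x}(3s),\qquad \m(A)\ge(s/\ell_0)\,\m(D\setminus D_i).
\]
Any two points of $A$ are joined by a shortest path in $\widetilde W$, since paths of length at most $6s$ between them stay far from $q$.

Let $O$ be the component of $M\setminus c_j$ containing $D_j$; it lies in $D_i$. The projection of our shortest path starts and ends outside $O$. Finitely many of its excursions into $O$ reach $\partial D_j$. Each of them lies in $X_j$ and has its endpoints on $c_j$, so it can be replaced by a homotopic path along $c_j$ that is no longer. The result lifts to a shortest path in the interior of $\widetilde W$, that is, to a minimizing geodesic. Theorem \ref{thV} now gives $\m(A)\le Cs^2$, whence $\m(D\setminus D_i)\le Cb_0$. This proves \eqref{alt}.

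\textbf{Step 3.} Let $i$ be the least index for which the first inequality in \eqref{alt} holds. If $i\le3$, then \eqref{chain} gives $\m(D)\le Cb_0$. If $i\ge4$, then $\m(D\setminus D_{i-1})\le Cb_0$. Since $Y_{i-4}\subset D\setminus D_{i-1}$, \eqref{chain} gives $b_{i-3}\le Cb_0$, and hence $b_{i-1}+b_i\le Cb_0$. Therefore
\[
\m(D)\le\m(D\setminus D_{i-1})+Cb_{i-1}+Cb_i\le Cb_0.\qedhere
\]
\end{proof}

\begin{proposition}\label{dich}
Let $r\le r_0:=10^{-4}$, and let $\gamma$ be a smooth simple closed curve. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $\m(B_\gamma(r))\le Cr|\gamma|$;
\item[(b)] $\gamma$ bounds a disk $D\subset B_\gamma(40r)$ with $\m(D)\le Cr|\gamma|$.
\end{itemize}
\end{proposition}

\begin{proof}
If $|\gamma|\ge r$, then (a) follows from \eqref{tube}. Otherwise $B_\gamma(r)\subset B_x(2r)$ for $x\in\gamma$. If $\gamma$ is not contractible in $B_x(40r)$, Lemma \ref{loops} gives (a). If it is contractible, it bounds a disk in $B_x(40r)$ by \cite[Theorem 1.7]{Ep}, and Lemma \ref{disk} gives (b).
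\end{proof}

\subsection{Doubling and covering numbers}

\begin{lemma}\label{doubling}
For $r\le r_0/2$ we have $\m(B_x(2r))\le C\m(B_x(r))$.
\end{lemma}

\begin{proof}
It suffices to show that $\m(B_x(1.01r))\le C\m(B_x(r))$ for $r\le r_0$. Take a level curve $\Gamma$ of $d_F(x,\cdot)$ between $0.99r$ and $r$ with $|\Gamma|\le C\m(B_x(r))/r$. Apply Proposition \ref{dich} to its components with radius $r/50$.

Let $r\le d_F(x,z)<1.01r$. A minimizing geodesic from $x$ to $z$ has odd intersection number with some component $\gamma$, and then $z\in B_\gamma(r/50)$. In case (b), the disk bounded by $\gamma$ lies in $B_\gamma(0.8r)$, so it misses $x$ and must contain $z$. Hence the set of all such $z$ has measure at most $Cr|\Gamma|$.
\end{proof}

Put $r_1=r_0/10$. Since $M$ is a length space, chaining Lemma \ref{doubling} shows the following for $r\le r_1$ and $L\ge1$. Every ball $B_x(Lr)$ is covered by $C^L$ balls of radius $r$, and has measure at most $C^L\m(B_x(r))$. Let $\mathcal N(r)$ be the least number of $r$-balls covering $M$. Then
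\begin{equation}\label{global}
\mathcal N(r_1)\le C^d,\qquad V\le C^d\,\m(B_x(r_1))\le C^d\quad\text{for all }x .
\end{equation}
Doubling alone does not give the exponent $2$ in the next lemma.

\begin{lemma}\label{cover}
For $r\le r_1$ we have $\mathcal N(r)\le C^d/r^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\alpha,\alpha'$ be unit speed minimizing geodesics from a point $x$, both defined on $[0,t+100r]$, where $t\ge100r$. Suppose that $z=\alpha(t)$ and $z'=\alpha'(t)$ are at distance exactly $r$. We claim that
\begin{equation}\label{thick}
a:=\m(B_z(2r))\ge c_0r^2
\end{equation}
for an absolute constant $c_0>0$.

Take a level curve $\Gamma$ of $d_F(x,\cdot)$ between $t$ and $t+r/10$ with $|\Gamma\cap B_z(2r)|\le Ca/r$. We may assume that $Ca/r<r/10$. Then each component of $\Gamma$ that meets $\alpha$ lies in $B_z(r/5)$, and each that meets $\alpha'$ lies in $B_{z'}(r/5)$. So there are components $\gamma,\gamma'$ such that $\gamma$ has odd intersection number with $\alpha$ and misses $\alpha'$, while $\gamma'$ has odd intersection number with $\alpha'$ and misses $\alpha$.

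The endpoints of $\alpha$ and $\alpha'$ lie outside $B_z(40r)$. Hence $\gamma,\gamma'$ are independent in $H_1(B_z(40r);\Z_2)$. Lemma \ref{loops} gives $a\le C(a/r)^2$, which is \eqref{thick}.

\textbf{Step 2.} Let $L\ge300$ and $R=Lr\le r_1$. Suppose that $\m(B_x(2R))<c_0r^2$. We claim that $B_x(R)$ is covered by $C_0L$ balls of radius $r$, with $C_0$ independent of $L$.

Cover $B_x(101r)$ by $C$ balls of radius $r/2$. Sort the minimizing geodesics $\alpha$ from $x$ to points of $B_x(R)\setminus B_x(200r)$ into $C$ classes, according to a ball that contains $\alpha(100r)$. Two geodesics of one class are at distance less than $r$ at time $100r$. By continuity and Step 1, they remain so until $100r$ before the shorter one ends.

In each class choose a geodesic whose length is within $r$ of the supremum. Its $102r$-neighborhood contains the endpoints of all geodesics of the class. Thus $B_x(R)$ lies in the union of $B_x(200r)$ and the $102r$-neighborhoods of $C$ curves of length at most $R$. The claim follows by doubling.

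\textbf{Step 3.} Let $P$ be a maximal $R$-separated set. It has at most $\mathcal N(R/2)$ points, and the balls $B_x(R)$, $x\in P$, cover $M$. The balls $B_x(2R)$ have bounded overlap, so at most $CV/r^2$ of them have measure at least $c_0r^2$. Using Step 2 for the others, we get
\[
\mathcal N(r)\le C_0L\,\mathcal N(Lr/2)+C^LV/r^2 .
\]
Fix $L=\max\{300,8C_0\}$ and put $\phi(r)=r^2\mathcal N(r)$. Then $\phi(r)\le\frac12\phi(Lr/2)+CV$ for $r\le r_1/L$. By \eqref{global} and doubling, $V\le C^d$ and $\phi\le C^d$ on $[r_1/L,r_1]$. Iteration gives the result.
\end{proof}

\subsection{Gromov type estimate}

\begin{proof}[Proof of Theorem \ref{thG} for $n=2$]
Let $r\le r_1$. Up to a null set, split $M$ into $l\le\mathcal N(r)$ Borel sets $M_i$ of positive measure, each contained in an $r$-ball. We first show that, for an open set $\Omega$ with smooth boundary,
\begin{equation}\label{poinc}
\m(\Omega\cap M_i)\le\tfrac12\m(M_i)\ \text{ for all }i\quad\Longrightarrow\quad\m(\Omega)\le Cr|\partial\Omega| .
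\end{equation}
Apply Proposition \ref{dich} with radius $2r$ to each component $\gamma$ of $\partial\Omega$. Let $G$ be the union of the sets $B_\gamma(2r)$ in case (a) and of the disks in case (b). Then $\m(G)\le Cr|\partial\Omega|$.

A minimizing geodesic between two points of $M_i\setminus G$ misses the curves of type (a), and has even intersection number with those of type (b). So the two points lie on the same side of $\partial\Omega$. Hence $G$ contains $M_i\cap\Omega$ or $M_i\setminus\Omega$. In both cases $\m(\Omega\cap M_i)\le\m(G\cap M_i)$, and summing proves \eqref{poinc}.

For a continuous function $u$, let $m_i(u)$ be the midpoint of the interval of medians of $u$ on $M_i$. This functional is odd and $1$-Lipschitz in the supremum norm. By the Borsuk--Ulam theorem, the span of the eigenfunctions for $\mu_1,\dots,\mu_{l+1}$ contains some $u\ne0$ with $m_i(u)=0$ for all $i$. Then \eqref{poinc} applies to $\{u>t\}$ and $\{u<-t\}$ for almost every $t>0$. The co-area formula gives
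\[
\int u^2d\m\le Cr\int|u|\,|du|\,d\m .
\]
Hence $\mu_{\mathcal N(r)+1}\ge c/r^2$. By Lemma \ref{cover}, this proves \eqref{goal} for $k\ge C^d/r_1^2$.

For smaller $k$ it suffices to show that $\mu_2\ge C^{-d}$. Let $\m(\Omega)\le V/2$, and apply Proposition \ref{dich} with radius $r_1$ to the components of $\partial\Omega$. If one of them is of type (a), then \eqref{global} gives $V\le C^d|\partial\Omega|$. If all are of type (b), then any two points outside the disks lie on the same side of $\partial\Omega$, and so $\m(\Omega)\le C|\partial\Omega|$. In both cases $\m(\Omega)\le C^d|\partial\Omega|$. Cheeger's inequality gives $\mu_2\ge C^{-d}$.
\end{proof}

\section{Optimality of the exponent}\label{s6}

The example is a Finsler warped product in the sense of Chen, Shen and Zhao \cite{CSZ}. As in the Riemannian constructions of Nash \cite{Na}, a small round fiber makes the Ricci curvature positive away from the axial direction. Near that direction we keep the metric equal to a Riemannian product. This still leaves the volume of the fibers free.

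\begin{proof}[Proof of Theorem \ref{thEx}]
\textbf{Step 1: two norms.} Write vectors of $\R\times\R^{n-1}$ as $(a,v)$. Fix a norm $H$, smooth away from $0$ and depending only on $|a|$ and $|v|$, such that $H=|a|$ for $|v|\le|a|/2$. The gauge of a cylinder with rounded edges will do. Put
\[
F_1^2(a,v)=\tfrac12a^2+\tfrac12H^2(a,\sqrt\Lambda\,v)+|v|^2 .
\]
The Hessian of $H^2$ is bounded and positive semidefinite. So the fundamental tensor of $F_1$ lies between $\frac12(da^2+|dv|^2)$ and $C(da^2+\Lambda|dv|^2)$, and the uniformity constant of $F_1$ is at most $C\Lambda$. On the open cone
\[
\mathcal K=\{2\sqrt\Lambda\,|v|<|a|\}
\]
we have $F_1^2=a^2+|v|^2$.

Let $F_0$ be the dual norm of $F_1$ with respect to the Euclidean inner product. Its fundamental tensors are the inverses of those of $F_1$, so it has the same uniformity constant. The Legendre transformation of $F_1$ is the identity on $\mathcal K$, so $F_0^2=a^2+|v|^2$ on $\mathcal K$ as well. Up to factors depending only on $n$,
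\begin{equation}\label{size}
F_1^2\asymp a^2+\Lambda|v|^2,\qquad F_0^2\asymp a^2+\Lambda^{-1}|v|^2 .
\end{equation}

\textbf{Step 2: the metric.} Divide $S^1=\R/2\pi\Z$ into $k+1$ equal arcs $I_0,\dots,I_k$. Choose a smooth function $\chi:S^1\to[0,1]$ that is supported in the middle halves of the arcs and equals $1$ on their middle quarters. Let $S_\eps$ be the round $(n-1)$-sphere of radius $\eps$. On $S^1\times S_\eps$ define
\[
F^2(t,z;a,v)=(1-\chi(t))F_0^2(a,v)+\chi(t)F_1^2(a,v),\qquad v\in T_zS_\eps .
\]
This is a smooth reversible Finsler metric of the form $\Phi(t,a,|v|)$, where $\Phi$ does not depend on $\eps$. The inequalities that define the uniformity constant are preserved by convex combinations, so $\Lambda_F\le C\Lambda$. By convexity and symmetry, $F\ge|a|$, with equality when $v=0$. Hence $F^*(dt)=1$, and $\pi\le d\le4$ for small $\eps$.

\textbf{Step 3: Ricci curvature.} Consider a geodesic $(t,z)$ with $\dot z\ne0$. The Euler--Lagrange equations say that $\dot z/|\dot z|$ is parallel, and that $(t,\int|\dot z|)$ is a geodesic of the two-dimensional metric $\Phi$. So, for $v\ne0$, the geodesic coefficients of $F$ have the form
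\[
G^0=G^0(t,a,|v|),\qquad G^i=\bar G^i(z,v)+P(t,a,|v|)\,v^i\quad(1\le i\le n-1).
\]
Here the $\bar G^i$ belong to $S_\eps$, while $G^0$ and $P$ depend only on $\Phi$. We evaluate
\[
R^i_k=2\frac{\partial G^i}{\partial x^k}-y^j\frac{\partial^2G^i}{\partial x^j\partial y^k}+2G^j\frac{\partial^2G^i}{\partial y^j\partial y^k}-\frac{\partial G^i}{\partial y^j}\frac{\partial G^j}{\partial y^k}
\]
at the origin of normal coordinates on $S_\eps$. There $\bar G^i$ vanishes for all $v$, and $|v|$ agrees with the Euclidean norm to first order in $z$. So the terms containing $\bar G$ give the curvature of $S_\eps$. The other terms give the curvature of the metric $\Phi(t,a,|v|)$ on $S^1\times\R^{n-1}$. Taking the trace,
\[
F^2\,\Ric=(n-2)\,\eps^{-2}|v|^2+\Psi(t,a,|v|),
\]
where $\Psi$ is continuous, $2$-homogeneous and independent of $\eps$.

On $\mathcal K$ the metric on $S^1\times\R^{n-1}$ is Euclidean, so $\Psi=0$ there. Outside $\mathcal K$ we have $|\Psi|\le A|v|^2$, with $A$ independent of $\eps$. Since $n\ge3$, it follows that $\Ric\ge0$ for small $\eps$.

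\textbf{Step 4: eigenvalues.} Write $d\m=\theta(t)\,dt\,d\vol_{S_\eps}$. By \eqref{size}, $\theta\asymp\Lambda^{(n-1)/2}$ where $\chi=1$, and $\theta\asymp\Lambda^{-(n-1)/2}$ where $\chi=0$. Let $u_i(t)$ equal $1$ on the middle half of $I_i$, vanish outside $I_i$, and be linear in between. Then $du_i$ is supported where $\chi=0$, and
\[
E(u_i)\le\frac{Ck\,\Lambda^{-(n-1)/2}}{c\,k^{-1}\Lambda^{(n-1)/2}}\le Ck^2\Lambda^{1-n}.
\]
The supports of $u_0,\dots,u_k$ overlap only in null sets, so the same bound holds on their span. Properties (i) and (ii) of a dimension pair give $\lambda_{k+1}\le Ck^2\Lambda^{1-n}$.
\end{proof}

Fixing $k$ and letting $\Lambda\to\infty$ shows that, for $n\ge3$, Theorem \ref{thG} fails with any exponent smaller than $n-1$.

\appendix
\section{}

\subsection{From Faber--Krahn inequalities to eigenvalues}

\begin{proof}[Proof of Lemma \ref{FK}]
By density, \eqref{fk} extends to $H_0^1(\Omega)$. Let $p_t$ be the heat kernel of $(M,h,\m)$ and fix $x$. Put $u=p_t(x,\cdot)$ and $I(t)=\int u^2d\m$. Then $u\ge0$, $\int u\,d\m=1$ and $I'=-2\int|du|^2d\m$.

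With $s=I/4$, the inequality $u^2\le(u-s)_+^2+2su$ gives $\int(u-s)_+^2d\m\ge I/2$. Also $\m\{u>s\}\le4/I$. So, as long as $I\ge4/v$, \eqref{fk} yields $I'\le-c\,aI^{1+2/n}$. Since $I$ is non-increasing, we obtain $I(t)\le\max\{4/v,\,C(at)^{-n/2}\}$. Integrating in $x$ and taking $t=1/\mu_{k+1}$, we find
\[
(k+1)e^{-2}\le\sum_je^{-2t\mu_j}\le V\max\big\{4/v,\ C(\mu_{k+1}/a)^{n/2}\big\}.
\]
As $4e^2<30$, the first assertion follows.

Let $v=V/2$. An eigenfunction for $\mu_2$ has a nodal domain of measure at most $V/2$, so $\mu_2\ge aV^{-2/n}$. This covers the remaining values $k<60$.
\end{proof}

\subsection{Small separating hypersurfaces}
We use the main theorem of Guth \cite{Gu}, in the following form. For each $l\ge1$ there is $\eps_l>0$ such that, if all balls of radius $R$ in a closed Riemannian $l$-manifold have volume at most $\eps_lR^l$, then the manifold has a finite open cover of multiplicity at most $l$ by sets of diameter less than $2R$.

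\begin{proof}[Proof of Lemma \ref{box}]
Put $\delta=\min\{d_F(p,\cdot),d_F(q,\cdot),\rho\}$. It suffices to find $z\in Z$ with
\[
|Z\cap B_z(\delta(z)/2)|\ge\eps\,\delta(z)^{n-1}.
\]
Indeed, this forces $\delta(z)<\rho$. Then \eqref{heavy} holds with $s=2\delta(z)$ and with $x$ the one of $p,q$ nearer to $z$. Suppose that there is no such $z$.

Choose a smooth function $\tilde\delta$ on $Z$ with $\delta/2\le\tilde\delta\le\delta$, and give $Z$ the metric $\tilde h=\tilde\delta^{-2}h$. Let $\kappa\in(0,1/3)$ be a small constant depending on $n$. Since $\delta$ is $1$-Lipschitz, there is $R=R(n,\kappa)$ such that the $\tilde h$-ball of radius $2R$ about any $z\in Z$ lies in $B_z(\kappa\delta(z))$. Its $\tilde h$-volume is then at most $4^{n-1}\eps$.

For small $\eps$, apply Guth's theorem to each component of $Z$. We get a finite open cover $\{U_i\}$ of $Z$, of multiplicity at most $n-1$, and points $z_i\in U_i$ with $U_i\subset B_{z_i}(\kappa\delta(z_i))$. The nerve $\Sigma$ of this cover has dimension at most $n-2$. Let $\phi:Z\to\Sigma$ be the map given by a partition of unity.

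If $U_i$ meets $U_j$, then $\delta(z_j)\le2\delta(z_i)$ and $d_F(z_i,z_j)\le3\kappa\delta(z_i)$. Balls of radius less than $\mathfrak i_M$ are contractible. So, for small $\kappa$, the map $i\mapsto z_i$ extends skeleton by skeleton to a map $\psi:\Sigma\to M$ that sends each simplex with vertex $i$ into $B_{z_i}(C\kappa\delta(z_i))$. Decreasing $\kappa$ if necessary, we have
\[
d_F(z,\psi\phi(z))<\delta(z)\le\mathfrak i_M\qquad\text{for all }z\in Z .
\]
The unique minimizing geodesics from $z$ to $\psi\phi(z)$ form a homotopy in $M\setminus\{p,q\}$. Since $\psi\phi$ factors through $\Sigma$, the class of $Z$ vanishes in $H_{n-1}(M\setminus\{p,q\};\Z_2)$. But $Z$ has odd intersection number with a path from $p$ to $q$, a contradiction.
\end{proof}

\end{document}
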